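\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\tri}[3]{\left[\begin{array}{cc} #1 & 0\\ #2 & #3\end{array}\right]}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
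\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\large\bf Factorization of singular equivalences by recollements of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two Gorenstein algebras are singularly equivalent of Morita type with level if and only if they are linked by recollements of derived categories of algebras in which $j^*$ is an eventually homological isomorphism. Three recollements suffice, and they induce the given equivalence. We also prove that stable equivalences of Morita type come from derived equivalences of triangular matrix algebras whose additional diagonal entries have finite global dimension. Consequences for additive invariants and Cartan determinants are given.
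\end{abstract}

\section{\large Introduction}

A recollement \cite{BBD82} of derived categories divides an algebra into two parts. A part of finite global dimension contributes nothing to the singularity category $D_{sg}(A)=D^b(\md A)/K^b(\proj A)$, so discarding it should give a singular equivalence. This was established for triangular matrix algebras and idempotents in \cite{Chen09,PSS14}, for homological epimorphisms in \cite{Chen14}, and for recollements in \cite{Qin18}.

Singular equivalences also have a second source, which looks much larger. Brou\'e's stable equivalences of Morita type \cite{Bro94} and Wang's singular equivalences of Morita type with level \cite{Wan15} are given by bimodules that are invertible only up to error terms. They need not lift to derived equivalences, and they occur between algebras, such as blocks of finite groups, that admit no nontrivial recollement \cite{LY12}. Earlier work constructs such equivalences from derived data and studies their invariants \cite{Ric91,Ska16,Dal21,HQW26}, or lifts them to derived equivalences for special classes of algebras \cite{Asa99,HX18}. The purpose of this paper is to show that, for Gorenstein algebras, the two sources coincide.

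All algebras are finite dimensional over an algebraically closed field $k$. In a recollement $(\cD\Gamma,\cD\Lambda,\cD C)$, the functor $j^*:\cD\Lambda\to\cD C$ is an {\it eventually homological isomorphism} when
$$\Hom_{\cD\Lambda}(X,Y[n])\cong\Hom_{\cD C}(j^*X,j^*Y[n])$$
for all $X,Y\in\md\Lambda$ and all $n$ beyond a fixed bound. We call such a recollement a {\it reduction} and write $\Lambda\red C$. Qin \cite{Qin18} proved that in a reduction $\gl\Gamma<\infty$, the functor $j^*$ induces a singular equivalence, and Gorensteinness and the Fg condition pass between $\Lambda$ and $C$. Our first theorem is the converse.

\medskip

{\bf Theorem A.} {\it For Gorenstein algebras $A$ and $B$, the following are equivalent:

{\rm (a)} $A$ and $B$ are singularly equivalent of Morita type with level;

{\rm (b)} $A$ and $B$ are linked by a finite chain of reductions, each taken in either direction;

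{\rm (c)} there are Gorenstein algebras $\Lambda_1,\Lambda_2$ and reductions
$$\Lambda_2\red\Lambda_1\red A,\qquad \Lambda_2\red B.$$

Moreover, every equivalence $D_{sg}(A)\to D_{sg}(B)$ of Morita type with level is isomorphic to the one induced by some reductions as in {\rm (c)}. One can take $\Lambda_1$ and $\Lambda_2$ to be triangular matrix algebras having $A$ and $B$, respectively, as a diagonal entry.}

\medskip

This resembles the factorization of a birational map into blow-ups and blow-downs: one first adds smooth parts, and then removes different ones. The Gorenstein hypothesis cannot be omitted, because reductions preserve it and singular equivalences of Morita type with level do not \cite{Ska16}. It holds for every algebra satisfying Fg.

A derived equivalence between self-injective algebras gives a stable equivalence of Morita type \cite{Ric91}. Our second theorem supplies a converse, and so describes stable equivalence of Morita type in terms of tilting complexes. Its first assertion needs no Gorenstein hypothesis.

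\medskip

{\bf Theorem B.} {\it Let $A$ and $B$ be indecomposable non-simple algebras. If they are stably equivalent of Morita type, then there are algebras $\Gamma,\Delta$ of finite global dimension and bimodules $X,Y$ such that
$$\tri{A}{X}{\Delta}\qquad\mbox{and}\qquad\tri{\Gamma}{Y}{B}$$
are derived equivalent. If $A$ and $B$ are self-injective, the converse holds.}

\medskip

As applications, the two algebras in either theorem have the same additive invariants, for instance the same algebraic $K$-theory, up to copies of the invariant of $k$. Also, the Cartan determinant conjecture is equivalent to the invariance of the Cartan determinant under the equivalences of Theorem A.

The proofs use Auslander's resolution of an algebra \cite{Aus71} and the gluing of dg categories \cite{KL15,Orl16}. The main step, Proposition~\ref{prop-embed}, turns a singular equivalence into a fully faithful functor by gluing on exceptional objects. Its method of first producing a retract and then removing the excess was suggested by Efimov's work on the Wall finiteness obstruction for dg categories \cite{Efi}. The pair $\Gamma,\Delta$ in Theorem B is the pair of endomorphism algebras studied by Liu and Xi \cite{LX07}, and the tilting complex is related to the reflections of Ladkani \cite{Lad11}.

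Section 2 fixes the language and collects some formal facts. Sections 3 and 4 prove Theorems A and B, and Section 5 contains the applications.

\section{\large Definitions and conventions}

Modules are right modules, $\cD A$ is the unbounded derived category, and $\per A=K^b(\proj A)$. We put $A^e=A^{op}\otimes_kA$.

By a {\it category} we mean the perfect derived category $\per\Theta$ of a dg algebra $\Theta$ with finite dimensional total cohomology. It is regarded as a $k$-linear stable $\infty$-category, or equivalently as a dg category up to Morita equivalence. Functors, natural transformations, cones, fibre products and pushouts are taken in this enhanced sense. Thus a functor $\per\Theta\to\per\Theta'$ is a dg bimodule that is perfect over $\Theta'$ \cite{Toe07}. In Sections 2 and 3, $\Hom(x,y)$ denotes the morphism {\it complex}. We write $G^L$ and $G^R$ for the left and right adjoints of a functor $G$, when they exist between these small categories.

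We write $\cC=\langle\cC_1,\dots,\cC_r\rangle$ if the thick subcategories $\cC_i$ generate $\cC$ and $\Hom(\cC_j,\cC_i)=0$ for $j>i$. If every $\cC_i$ is equivalent to $\per k$, then $\cC$ has a {\it full exceptional sequence}. A subcategory is {\it admissible} if its inclusion has both adjoints. In that case both of its orthogonals are equivalent to the quotient by it.

For functors $G:\cC\to\cP$ and $G':\cC'\to\cP$, the {\it comma category} $(G\downarrow G')$ has objects $(c,c',Gc\to G'c')$. The morphism complex from $(c_1,c_1',f_1)$ to $(c_2,c_2',f_2)$ is
\begin{equation}\label{eq-comma}
\Hom(c_1,c_2)\times_{\Hom(Gc_1,G'c_2')}\Hom(c_1',c_2').
\end{equation}
The objects $(c,0,0)$ and $(0,c',0)$ give $(G\downarrow G')=\langle\cC,\cC'\rangle$, where $\Hom(c,c')=\Hom(Gc,G'c')[-1]$.

\begin{definition}
A functor is {\it biperfect} if it has a left adjoint, that is, if its bimodule is perfect on each side. It is {\it perfect} if it lies in the thick subcategory generated by the functors $\Hom(x,-)\otimes_ky$, that is, if it is perfect as a bimodule. A category is {\it smooth} if its identity functor is perfect, and {\it Gorenstein} if it has a Serre functor.
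\end{definition}

We use the following standard facts.

\smallskip

(F1) A category $\langle\cC,\cC'\rangle$ is determined by $\cC$, $\cC'$ and the bimodule $\Hom(c,c')$. A functor out of it amounts to functors $G$ on $\cC$ and $G'$ on $\cC'$, together with a bimodule map $\Hom(c,c')\to\Hom(Gc,G'c')$. See \cite{KL15,Orl16}.

(F2) Every functor from a smooth category to a category has both adjoints. So a smooth subcategory is admissible. A smooth category is Gorenstein. A category $\langle\cC,\cC'\rangle$ is smooth if and only if $\cC$ and $\cC'$ are. For an algebra $\Gamma$, $\per\Gamma$ is smooth if and only if $\gl\Gamma<\infty$. See \cite{TV07,Orl16} and \cite[Lemma 7.2]{Rou08}.

(F3) An algebra $A$ is Gorenstein if and only if $K^b(\proj A)=K^b(\inj A)$, if and only if $\per A$ is Gorenstein \cite{Hap91}. By Serre duality, a functor between Gorenstein categories has a left adjoint if and only if it has a right adjoint.

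(F4) Let $\cC'$ be $\langle\cC,\cS\rangle$ or $\langle\cS,\cC\rangle$, with $\cS$ smooth. Then $\cC'$ is Gorenstein if and only if $\cC$ is Gorenstein and admissible in $\cC'$ \cite[Section 3]{BK89}. (For the admissibility, note that a Serre functor $\nu$ gives $\cS^\perp={}^\perp(\nu\cS)$ and ${}^\perp\cS=(\nu^{-1}\cS)^\perp$.)

\smallskip

Biperfect functors are closed under composition and cones. Composing a perfect functor with a biperfect one, in either order, gives a perfect functor. Hence the Verdier quotients of the categories of biperfect functors by the perfect ones form a bicategory. We write $G\equiv G'$ for isomorphism in this bicategory, and call a biperfect functor {\it almost invertible} if it is an equivalence there.

For algebras, a perfect bimodule sends $D^b(\md A)$ into $\per B$. So $G\equiv G'$ implies that $G$ and $G'$ induce isomorphic functors on singularity categories.

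\begin{lemma}\label{lem-almost}
{\rm (1)} If an almost invertible functor has a right adjoint, then the unit and counit have perfect cones.

{\rm (2)} If $\cS\subseteq\cC$ is a smooth subcategory, then the quotient functor $q:\cC\to\cC/\cS$ and its right adjoint are almost invertible.
\end{lemma}

\begin{proof}
(1): Both functors are biperfect, so the adjunction descends to the quotient bicategory. An adjunction involving an equivalence has invertible unit and counit.

(2): The inclusion $i$ of $\cS$ has both adjoints, and hence so does $q$. We have $qq^R\cong\id$. The fibre of $\id\to q^Rq$ is $i\circ\id_{\cS}\circ i^R$, which is perfect.
\end{proof}

\begin{definition}[Wang \cite{Wan15}]
Bimodules ${}_AM_B$ and ${}_BN_A$, finitely generated and projective on each side, define a {\it singular equivalence of Morita type with level} $n$ if
$$M\otimes_BN\cong\Omega^n_{A^e}A\quad\mbox{and}\quad N\otimes_AM\cong\Omega^n_{B^e}B$$
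in the stable categories of bimodules. The associated equivalence is $-\otimes_AM$. For $n=0$ this is a {\it stable equivalence of Morita type}.
\end{definition}

The next lemma is the usual truncation argument; compare \cite{Ric91,Wan15,Dal21}.

\begin{lemma}\label{lem-level}
If $(M,N)$ is as above, then $-\otimes_AM:\per A\to\per B$ is almost invertible. Conversely, if there is an almost invertible functor $\per A\to\per B$, then $A$ and $B$ are singularly equivalent of Morita type with level. The level can be taken to be $0$ if $A$ and $B$ are self-injective.
\end{lemma}

\begin{proof}
Since $\Omega^n_{A^e}A[n]\equiv A$, and likewise for $B$, an inverse of $M$ is $N[n]$.

Conversely, let $X$ and $Y$ be mutually inverse biperfect complexes. Truncating projective bimodule resolutions gives $X\equiv M[s]$ and $Y\equiv N[t]$, where $s,t\geq0$ and $M,N$ are projective on each side. Then $M\otimes_BN\cong\Omega^{s+t}A$ in $D_{sg}(A^e)$, and likewise for $B$. Modules that are isomorphic in the singularity category have stably isomorphic $r$-th syzygies for large $r$ \cite{KV87}. So $(\Omega^rM,N)$ has level $r+s+t$.

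If $A$ and $B$ are self-injective, the singularity categories of bimodules are the stable categories, and modules of finite projective dimension are projective. We may then take $r=s=t=0$.
\end{proof}

\begin{lemma}\label{lem-red}
{\rm (1)} Let $\Lambda$ be a Gorenstein algebra with $\per\Lambda=\langle\per C,\per\Gamma\rangle$, where $C$ and $\Gamma$ are algebras and $\gl\Gamma<\infty$. Then there is a reduction $\Lambda\red C$ in which $j_!$ extends the inclusion of $\per C$.

{\rm (2)} If $\Lambda\red C$, there is an almost invertible functor $\per\Lambda\to\per C$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{Qin18}, a recollement $(\cD\Gamma,\cD\Lambda,\cD C)$ is a reduction exactly when $\gl\Gamma<\infty$ and $i_*$ preserves $K^b(\proj)$ and $K^b(\inj)$. In that case $j^*$ preserves them too.

(1): By (F4), $\per C$ is admissible, so $\per\Lambda=\langle\cS,\per C\rangle$ with $\cS\simeq\per\Gamma$. Passing to unbounded derived categories gives a recollement $(\cD\Gamma,\cD\Lambda,\cD C)$ in which $i_*$ preserves $K^b(\proj)$. It preserves $K^b(\inj)$ because $\Gamma$ and $\Lambda$ are Gorenstein.

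(2): By \cite[Corollary 1]{Qin18} we may assume that the functors are given by bimodule complexes. Then $j^*:\per\Lambda\to\per C$ is the quotient by the smooth subcategory $i_*(\per\Gamma)$. Apply Lemma~\ref{lem-almost} (2).
\end{proof}

\section{\large Proof of Theorem A}

We first embed $\per A$ and $\per B$ in one category, both with smooth complements. The other two subsections replace the dg algebras that arise by ordinary algebras.

\subsection{\large A common enlargement}

\begin{lemma}\label{lem-factor}
Let $A$ be an algebra. Every perfect functor $P:\per A\to\per A$ factors as $VU$, where $U:\per A\to\cE$ and $V:\cE\to\per A$ are biperfect and $\cE$ has a full exceptional sequence.
\end{lemma}

\begin{proof}
By (F2), $V$ will automatically have both adjoints. The bimodule $P$ is a bounded complex of finitely generated projective bimodules. So it is obtained by shifts and cones from bimodules $Ae\otimes_ke'A$ with $e,e'$ idempotent. For such a bimodule take $\cE=\per k$, $U=\Hom(eA,-)$ and $V=-\otimes_ke'A$.

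For the cone of $\varphi:V_1U_1\to V_2U_2$, take
$$\cE=(V_1\downarrow V_2),\quad Ux=(U_1x,U_2x,\varphi_x),\quad V(e_1,e_2,f)=\operatorname{cone}f.$$
By (\ref{eq-comma}), the functor $x\mapsto\Hom((e_1,e_2,f),Ux)$ is a fibre product of
$$\Hom(e_1,U_1x),\quad\Hom(e_2,U_2x),\quad\Hom(V_2^LV_1e_1,U_2x).$$
These are corepresentable, so $U$ has a left adjoint.
\end{proof}

\begin{proposition}\label{prop-embed}
Let $A$ and $B$ be Gorenstein algebras, and let $L:\per A\to\per B$ be almost invertible. Then there are a Gorenstein category $\cL$ and biperfect functors
$$\per A\stackrel{F}{\longrightarrow}\cL\stackrel{p}{\longrightarrow}\per B,\qquad pF=L,$$
such that

{\rm (1)} $p$ is the quotient by a subcategory with a full exceptional sequence;

{\rm (2)} $F$ is fully faithful, and $\cL=\langle\cK,F(\per A)\rangle$ with $\cK$ smooth.
\end{proposition}

\begin{proof}
By (F3), $L$ has a right adjoint $R$. Lemmas~\ref{lem-almost} and \ref{lem-factor} give a triangle of functors
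$$\id\stackrel{\eta}{\longrightarrow}RL\longrightarrow VU\longrightarrow,$$
with $\cE$, $U$ and $V$ as in Lemma~\ref{lem-factor}. We glue two copies of $\cE$ to $\per B$.

\medskip

{\it Step 1: a retraction.} Let $\cP=(R\downarrow\id_{\per A})$, with objects $d=(b,y,Rb\to y)$. Write $y(d)=y$, and let $r(d)$ be the fibre of $Rb\to y$. Taking fibres identifies $\cP$ with $(\id_{\per A}\downarrow R)$. Define $\Phi:\per A\to\cP$ by
$$\Phi x=(Lx,VUx,RLx\to VUx).$$
In the second description of $\cP$ this is $(x,Lx,\eta_x)$. So (\ref{eq-comma}) gives
$$\Hom(\Phi x,d)=\Hom(x,rd)\times_{\Hom(x,Rb)}\Hom(Lx,b)\simeq\Hom(x,rd).$$
Thus $\Phi$ is left adjoint to $r$, with unit the identification $r\Phi=\id$. Applying $y$ to the counit gives a natural map $\theta:VUr(d)\to y(d)$.

Let $\cC=(R\downarrow V)$, with objects $c=(b,e,Rb\to Ve)$. It is the fibre product of $y:\cP\to\per A$ and $V:\cE\to\per A$. We also write $r$ for the composite $\cC\to\cP\to\per A$. The functor $F_1=(\Phi,U):\per A\to\cC$ satisfies $rF_1=\id$, and
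\begin{equation}\label{eq-one}
\Hom(F_1x,c)\simeq\Hom(x,rc)\times_{\Hom(VUx,Ve)}\Hom(Ux,e).
\end{equation}
Here the first map is $h\mapsto\theta\circ VU(h)$, and the second is induced by $V$.

\medskip

{\it Step 2: a fully faithful functor.} Define $H:\cC\to\cE$ by
$$Hc=Urc\times_{V^RVe}e,$$
using the adjoint of $\theta$ and the unit $e\to V^RVe$. Then
$$\Hom(Ux,Hc)\simeq\Hom(Ux,Urc)\times_{\Hom(VUx,Ve)}\Hom(Ux,e).$$
The first map in (\ref{eq-one}) factors through $\Hom(Ux,Urc)$. Hence (\ref{eq-one}) can be rewritten, naturally in $x$ and $c$, as
\begin{equation}\label{eq-two}
\Hom(F_1x,c)\simeq\Hom(x,rc)\times_{\Hom(Ux,Urc)}\Hom(Ux,Hc).
\end{equation}
The first projection is induced by $r$. By the Yoneda lemma, the second is $g\mapsto H(g)\circ\delta_x$ for a natural transformation $\delta:U\to HF_1$. Evaluating (\ref{eq-two}) on the identity of $F_1x$ shows that
\begin{equation}\label{eq-id}
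Ux\stackrel{\delta_x}{\longrightarrow}HF_1x\longrightarrow UrF_1x=Ux
\end{equation}
is the identity.

Put $\cL=(\id_{\cE}\downarrow H)$ and $Fx=(Ux,F_1x,\delta_x)$. For an object $\ell=(e',c,e'\to Hc)$ of $\cL$, formulas (\ref{eq-comma}) and (\ref{eq-two}) give
\begin{align}
\Hom(Fx,\ell)&\simeq\Hom(Ux,e')\times_{\Hom(Ux,Hc)}\Hom(F_1x,c)\notag\\
&\simeq\Hom(Ux,e')\times_{\Hom(Ux,Urc)}\Hom(x,rc).\label{eq-three}
\end{align}
If $\ell=Fx'$, then $e'\to Urc$ is invertible by (\ref{eq-id}). So $r$ induces an equivalence $\Hom(Fx,Fx')\to\Hom(x,x')$. Since $rF_1=\id$, the functor $F$ is fully faithful.

By (F3), $U$ has a right adjoint. So (\ref{eq-three}) also shows that $F$ has the right adjoint
$$F^R\ell=U^Re'\times_{U^RUrc}rc.$$
Therefore $\cL=\langle\cK,F(\per A)\rangle$, where $\cK$ is the kernel of $F^R$.

\medskip

{\it Step 3: $\cL$ is Gorenstein.} We have $\cC=\langle\per B,\cE\rangle$. The functors $b\mapsto\Hom(Rb,Ve)$ are representable, since $R$ has a right adjoint by (F3). So $\per B$ is admissible in $\cC$, and $\cC$ is Gorenstein by (F4).

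The two projections of $\cC$ are biperfect: one is the quotient by $\cE$, and the other is right adjoint to the inclusion of $\cE$. The functor $H$ is obtained from them and from $R,U,V,V^R$ by composition and finite limits. So $H$ has a left adjoint. Hence $\cC$ is admissible in $\cL=\langle\cE,\cC\rangle$, and $\cL$ is Gorenstein by (F4). By (F3), $F$ is biperfect.

\medskip

{\it Step 4: the complements.} Let $p$ send an object of $\cL$ to its component $b$. Then $pF=L$. The functor $p$ has a fully faithful right adjoint, sending $b$ to $(Hc,c,\id)$ with $c=(b,0,0)$. Its kernel is $\langle\cE,\cE\rangle$. This proves (1).

By Lemma~\ref{lem-almost} (2), $p$ is almost invertible, and hence so is $F$. Let $j$ be the inclusion of $\cK$. The cone of $FF^R\to\id$ is $jj^L$, and it is perfect by Lemma~\ref{lem-almost} (1). We have
$$j^L\circ(\Hom(\ell,-)\otimes_k\ell')\circ j\cong\Hom(j^L\ell,-)\otimes_kj^L\ell'.$$
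It follows that $\id_{\cK}\cong j^L(jj^L)j$ is perfect. So $\cK$ is smooth.
\end{proof}

\subsection{\large Completing the complement to an algebra}

A dg algebra is {\it connective} if its cohomology vanishes in positive degrees. A {\it silting object} is a generator with connective endomorphism dg algebra.

\begin{lemma}\label{lem-conn}
If a category $\cS$ has a silting object, then there is an algebra $\Gamma$ with $\per\Gamma=\langle\per k,\dots,\per k,\cS\rangle$.
\end{lemma}

\begin{proof}
Write $\cS=\per\Theta$, where $\Theta$ has cohomology in degrees $[-n,0]$. We use induction on $n$. If $n=0$, take $\Gamma=H^0\Theta$.

Let $n\geq1$, and put $Z=H^0\Theta$. Choose a map of complexes of vector spaces $Z\to\Theta$ inducing the identity on $H^0$, and let $Q$ be its cone. Then $H^iQ=H^i\Theta$ for $i<0$, and $H^iQ=0$ otherwise. Let $W:\per\Theta\to\per k$ be the forgetful functor. The category $(\id_{\per k}\downarrow W)=\langle\per k,\cS\rangle$ is generated by
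$$E=(k,0,0)\quad\mbox{and}\quad T=(Z,\Theta,Z\to\Theta).$$
By (\ref{eq-comma}),
$$\Hom(E,E)=k,\quad\Hom(T,E)=\Hom_k(Z,k),\quad\Hom(E,T)=Q[-1].$$
Also $\Hom(T,T)$ is the fibre of the map $\Theta\to\Hom_k(Z,Q)$ given by multiplication. This map is injective on $H^i$ for $i<0$, as one sees by evaluating at $1\in Z$. Hence all four complexes have cohomology in degrees $[-n+1,0]$. Apply the induction hypothesis to the generator $E\oplus T$.
\end{proof}

\begin{proposition}\label{prop-complete}
In Proposition~\ref{prop-embed}, suppose that $L=-\otimes_AM$ for a bimodule $M$ that is projective over $B$. Then there are algebras $\Gamma$ and $\Gamma_0$ of finite global dimension such that
$$\per\Gamma=\langle\cK,\per\Gamma_0,\per k,\dots,\per k\rangle.$$
\end{proposition}

\begin{proof}
By \cite{Aus71}, there is an algebra $\Gamma_0$ of finite global dimension with an idempotent $e$ such that $e\Gamma_0e\cong A$. The functor $\iota:\per A\to\per\Gamma_0$ sending $A$ to $e\Gamma_0$ is fully faithful. Let $\cS$ be the pushout of
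$$\cL\stackrel{F}{\longleftarrow}\per A\stackrel{\iota}{\longrightarrow}\per\Gamma_0$$
among small idempotent complete $k$-linear stable $\infty$-categories.

The gluing bimodule of $\cL=\langle\cK,F(\per A)\rangle$ is $\Hom(F^L\kappa,x)$, for $\kappa\in\cK$ and $x\in\per A$. By (F1) and the Yoneda lemma, a functor out of $\cL$ consists of functors $G$ on $\cK$ and $G'$ on $\per A$, with a transformation $G\to G'F^L|_{\cK}$. Comparing universal properties gives
$$\cS=\langle\cK,\per\Gamma_0\rangle,\qquad\Hom(\kappa,\gamma)=\Hom(\iota F^L\kappa,\gamma).$$
Thus $\cS$ is a category in our sense, it is smooth by (F2), and $\cL\to\cS$ is fully faithful.

We claim that $\cS$ has a silting object. The subcategory $\ker p$ of $\cS$ is smooth, hence admissible. Since $pF=L$, the quotient $\cS/\ker p$ is the pushout of
$$\per B\stackrel{L}{\longleftarrow}\per A\stackrel{\iota}{\longrightarrow}\per\Gamma_0.$$
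Its unbounded derived category is therefore the fibre product $\cD B\times_{\cD A}\cD\Gamma_0$, formed along the restriction functors $\Hom_B(M,-)$ and $(-)e$. Both are exact for the standard $t$-structures. So the fibre product has a $t$-structure, defined componentwise.

Let $T$ be the sum of the images of $B$ and $\Gamma_0$ in the pushout. It is a generator, and $\Hom(T,-)$ sends an object to the sum of the underlying complexes of its two components. This functor is $t$-exact. Thus $T$ has no nonzero maps to objects in degrees $\geq1$, so $T$ lies in degrees $\leq0$. By $t$-exactness again, $\Hom(T,T)$ is connective.

Now $\cS=\langle\cS/\ker p,\ker p\rangle$, and $\ker p$ has a full exceptional sequence. So $\cS$ has a semi-orthogonal decomposition whose components have silting objects $T_1,\dots,T_m$. The complexes $\Hom(T_i,T_j)$ are bounded, and vanish for $i>j$. Hence $\bigoplus_iT_i[is]$ is silting for large $s$. This proves the claim.

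Let $\Gamma$ be given by Lemma~\ref{lem-conn}. By (F2), $\gl\Gamma<\infty$ and $\cS$ is admissible in $\per\Gamma$. So $\per\Gamma=\langle\cS,{}^\perp\cS\rangle$, and ${}^\perp\cS\simeq\cS^\perp$ has a full exceptional sequence.
\end{proof}

\subsection{\large Passing to triangular matrix algebras}

\begin{proposition}\label{prop-tri}
Let $\cC=\langle\per C,\per\Gamma_1,\dots,\per\Gamma_r\rangle$ be a Gorenstein category, where $C$ and the $\Gamma_i$ are algebras and $\gl\Gamma_i<\infty$. Then there are algebras $\Sigma,\Sigma'$ of finite global dimension and a Gorenstein algebra
$$\Lambda=\tri{C}{*}{\Sigma}$$
such that $\per\Lambda=\langle\per C,\per\Sigma\rangle=\langle\cC,\per\Sigma'\rangle$. The two embeddings of $\per C$ agree.
\end{proposition}

\begin{proof}
Put $\cC_i=\langle\per C,\per\Gamma_1,\dots,\per\Gamma_i\rangle$. By (F4), each $\cC_i$ is Gorenstein and admissible in $\cC_{i+1}$. We construct Gorenstein algebras $\Lambda_i$ of the required triangular form, and idempotents $f_i\in\Lambda_i$, such that
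$$\gl f_i\Lambda_if_i<\infty,\qquad\per\Lambda_i=\langle\cC_i,\thick(f_i\Lambda_i)\rangle.$$
Then $\Lambda=\Lambda_r$ and $\Sigma'=f_r\Lambda_rf_r$ will do. Start with $\Lambda_0=C$ and $f_0=0$.

Suppose $\Lambda_i$ is constructed, and write $\Gamma=\Gamma_{i+1}$. The right adjoint of $\cC_i\subseteq\cC_{i+1}$ restricts to a functor $W:\per\Gamma\to\cC_i\subseteq\per\Lambda_i$, with $\Hom(c,\gamma)=\Hom(c,W\gamma)$ for $c\in\cC_i$. As $\per\Gamma$ is smooth, $W$ is perfect. After a shift it is a complex
$$W^0\longrightarrow W^1\longrightarrow\cdots\longrightarrow W^n,\qquad n\geq1,$$
of finitely generated projective $\Gamma$-$\Lambda_i$-bimodules.

Regard $\Lambda_i$ as an ordinary linear category with one object $o$. Adjoin objects $g_0,\dots,g_n$ with the following morphisms:
\begin{itemize}
\item the endomorphism algebra of $g_t$ is $\Gamma$;
\item the morphisms $g_t\to g_{t+1}$ form $\Gamma d$, where $d$ commutes with $\Gamma$ and $d^2=0$;
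\item the morphisms $o\to g_t$ form $W^t$, and $d$ acts on them as the differential.
\end{itemize}
There are no other nonzero new morphisms. Let $\Lambda_{i+1}$ be the endomorphism algebra of $o\oplus g_0\oplus\cdots\oplus g_n$, and identify these objects with projective modules. It is triangular with diagonal entries $\Lambda_i,\Gamma,\dots,\Gamma$, so it has the required form. Each $W^t$ is projective over $\Lambda_i$. Hence $\per\Lambda_i$ is admissible in $\per\Lambda_{i+1}$, and $\Lambda_{i+1}$ is Gorenstein by (F4).

Let $g$ be the complex $g_0\to\cdots\to g_n$ with differential $d$. For $t<n$, $\Hom(g_t,g)$ is the acyclic complex $\Gamma\to\Gamma d$. Consequently
$$\Hom(g,g)\simeq\Hom(g_n[-n],g)=\Gamma.$$
Thus the action of $\Gamma$ on $g$ identifies $\thick(g)$ with $\per\Gamma$. Moreover $\Hom(o,g)=W$ as bimodules, and $\Hom(g_t,o)=0$ for all $t$. It follows that
$$\per\Lambda_{i+1}=\langle\cC_i,\thick(f_i\Lambda_i),\thick(g),\thick(g_0,\dots,g_{n-1})\rangle.$$
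Since $W$ takes values in $\cC_i$, we have $\Hom(f_i\Lambda_i,g)=0$. So the two middle components can be interchanged. By (F1), $\langle\cC_i,\thick(g)\rangle\simeq\cC_{i+1}$, compatibly with the inclusion of $\cC_i$.

Let $f_{i+1}$ be the sum of $f_i$ and the identities of $g_0,\dots,g_{n-1}$. The algebra $f_{i+1}\Lambda_{i+1}f_{i+1}$ is triangular with diagonal entries $f_i\Lambda_if_i,\Gamma,\dots,\Gamma$, so it has finite global dimension. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
(c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(a) follows from Lemmas~\ref{lem-red} (2) and \ref{lem-level}.

\medskip

(a)$\Rightarrow$(c): Let $(M,N)$ define the equivalence. By Lemma~\ref{lem-level}, Propositions~\ref{prop-embed} and \ref{prop-complete} apply to $L=-\otimes_AM$. We obtain $\cL$, $\cK$ and
$$\per\Gamma=\langle\cK,\cG\rangle,\qquad\cG=\langle\per\Gamma_0,\per k,\dots,\per k\rangle.$$
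Let $q:\cL\to\cL/\cK$ be the quotient functor. Then $qF$ is an equivalence. Embedding $\per A$ by $a=q^RqF$ and $\per B$ by $p^R$, we have
$$\cL=\langle\per A,\cK\rangle=\langle\per B,\ker p\rangle.$$

Let $\rho:\cG\to\cK$ be the restriction of the right adjoint of $\cK\subseteq\per\Gamma$. Regard it as a functor to $\cL$, and put
$$\cM=(\id_{\cL}\downarrow\rho[1])=\langle\cL,\cG\rangle.$$
Here $\Hom(\ell,\gamma)=\Hom(\ell,\rho\gamma)$ for $\ell\in\cL$ and $\gamma\in\cG$. So $\cL$ is admissible in $\cM$, and $\cM$ is Gorenstein by (F4). By (F1), the subcategory $\langle\cK,\cG\rangle$ of $\cM$ is equivalent to $\per\Gamma$. Therefore
$$\cM=\langle\per A,\per\Gamma\rangle=\langle\per B,\ker p,\cG\rangle.$$

Apply Proposition~\ref{prop-tri} to the first decomposition. It gives a Gorenstein triangular matrix algebra $\Lambda_1$ with
$$\per\Lambda_1=\langle\per A,\per\Sigma_1\rangle=\langle\per B,\ker p,\cG,\per\Sigma_1'\rangle.$$
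Both $\ker p$ and $\cG$ decompose into perfect derived categories of algebras of finite global dimension. So Proposition~\ref{prop-tri} applies to the last decomposition too. It gives a Gorenstein triangular matrix algebra $\Lambda_2$ with
$$\per\Lambda_2=\langle\per B,\per\Sigma_2\rangle=\langle\per\Lambda_1,\per\Sigma_2'\rangle.$$
The algebras $\Sigma_1,\Sigma_2,\Sigma_2'$ have finite global dimension. Lemma~\ref{lem-red} (1) now gives the three reductions in (c).

\medskip

It remains to identify the induced equivalence. The functors $a$ and $p^R$ and the inclusions $\cL\subseteq\cM\subseteq\per\Lambda_1\subseteq\per\Lambda_2$ are almost invertible, by Lemma~\ref{lem-almost} (2). In each reduction, $j^*$ is inverse to the inclusion $j_!$ modulo perfect functors. Hence the functor from $\per A$ to $\per B$ defined by the three reductions is
$$(p^R)^{-1}a\equiv pa\equiv pF=L.$$
So the induced equivalence of singularity categories is $-\otimes_AM$.
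\end{proof}

\begin{remark}
The composite of $\Lambda_2\red\Lambda_1\red A$ is a single recollement whose left term is the derived category of a smooth dg algebra. Thus two recollements suffice if such a term is allowed. We do not know whether two reductions always suffice.
\end{remark}

\section{\large Proof of Theorem B}

In this section $\Hom_A$ and $\Hom_B$ denote ordinary module homomorphisms. Let $A$ and $B$ be indecomposable and non-simple, and let $(M,N)$ define a stable equivalence of Morita type. Remove the projective bimodule summands of $M$ and $N$. By Dugas and Mart\'inez-Villa \cite{DM07}, the exact functors
$$L=-\otimes_AM,\qquad R=-\otimes_BN$$
are then left and right adjoint to each other.

Modulo maps factoring through projective bimodules, $M$ and $N$ are equivalences. So the units $A\to M\otimes_BN$ and $B\to N\otimes_AM$ are stable isomorphisms. Since $A$ and $B$ are indecomposable non-projective bimodules, the units are split monomorphisms with projective cokernels. In particular there is a natural split exact sequence
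\begin{equation}\label{eq-split}
0\longrightarrow Z\stackrel{\eta}{\longrightarrow}LRZ\stackrel{\pi}{\longrightarrow}QZ\longrightarrow0\qquad(Z\in\md B),
\end{equation}
in which $QZ$ is projective.

Choose a generator $G$ of $\md A$ such that $\Gamma=\End_A(G)$ has finite global dimension \cite{Aus71}. Put $\Delta=\End_B(LG)$. As $RLG$ is the sum of $G$ and a projective module, $\add RLG=\add G$. As $B$ is a summand of $LRB$ and $RB$ is projective, $B\in\add LG$. The following fact is known \cite{LX07}; we include the short proof.

\begin{lemma}\label{lem-delta}
$\gl\Delta<\infty$.
\end{lemma}

\begin{proof}
Let $Z\in\md B$. The module $RZ$ has a resolution by $\add G$, of length at most $\gl\Gamma$, which stays exact under $\Hom_A(G,-)$. Apply $L$ to it. The result stays exact under $\Hom_B(LG,-)$, because $\Hom_B(LG,L-)\cong\Hom_A(RLG,-)$. So the $\Delta$-module $\Hom_B(LG,LRZ)$ and its summand $\Hom_B(LG,Z)$ have projective dimension at most $\gl\Gamma$. The second syzygy of every finitely generated $\Delta$-module is of the latter form.
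\end{proof}

\begin{proposition}\label{prop-tilt}
The algebras
$$\Lambda=\tri{\Gamma}{\Hom_B(LG,B)}{B}\qquad\mbox{and}\qquad\Lambda'=\tri{A}{RLG}{\Delta}$$
are derived equivalent, by a two-term tilting complex.
\end{proposition}

\begin{proof}
The category $\proj\Lambda$ consists of direct sums of objects $X\in\add G$ and $P\in\proj B$. The morphisms $X\to P$ are the $B$-linear maps $LX\to P$, and there are no nonzero morphisms $P\to X$. A map $u:LX\to P$ thus defines a complex $[X\to P]$ of projective $\Lambda$-modules, in degrees $-1$ and $0$. The morphism complex from it to $[X'\to P']$ is
\begin{equation}\label{eq-hom}
\Hom_A(X,X')\oplus\Hom_B(P,P')\longrightarrow\Hom_B(LX,P'),
\end{equation}
in degrees $0$ and $1$, with differential $(\alpha,\beta)\mapsto u'L(\alpha)-\beta u$. For $X\in\proj A$ and $Z\in\add LG$ put
$$\Phi X=[X\to LX],\qquad\Psi Z=[RZ\to QZ],$$
defined by $u=\id$ and $u=\pi$ respectively. We show that $T=\Phi A\oplus\Psi LG$ is a tilting complex.

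If the source is $\Phi X$, the second summand in (\ref{eq-hom}) maps isomorphically onto the target. So the complex is quasi-isomorphic to $\Hom_A(X,X')$. Hence $\Phi A$ has endomorphism complex $A$, and the morphism complex from $\Phi A$ to $\Psi Z$ is $RZ$, in degree $0$.

If the source is $\Psi Z$, then by (\ref{eq-split}) the second summand maps injectively, with cokernel $\Hom_B(Z,P')$. Adjunction gives $\Hom_A(RZ,X')\cong\Hom_B(Z,LX')$, by $\alpha\mapsto L(\alpha)\eta$. So (\ref{eq-hom}) is quasi-isomorphic to
$$\Hom_B(Z,LX')\stackrel{u'}{\longrightarrow}\Hom_B(Z,P').$$
This is acyclic if the target is $\Phi A$. If the target is $\Psi Z'$, it is quasi-isomorphic to $\Hom_B(Z,Z')$ by (\ref{eq-split}), and $\Psi(h)$ corresponds to $h$. Therefore $T$ has no self-extensions in nonzero degrees, and its endomorphism algebra is $\Lambda'$.

The morphism $(\id,\pi):\Phi RB\to\Psi B$ is degreewise split surjective, with kernel the stalk complex $B$. So $\thick(T)$ contains $\proj B$. It then contains the term $RLG$ of $\Psi LG$, and hence $G$. Thus $T$ generates $\per\Lambda$, and Rickard's theorem \cite{Ric89} applies.
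\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Lemma~\ref{lem-delta} and Proposition~\ref{prop-tilt}.

Conversely, suppose that the two triangular matrix algebras are derived equivalent. By \cite{Ric91}, we may take the equivalence to be given by a bimodule complex. Then $\per A$ and $\per B$ are quotients of one category by the smooth subcategories $\per\Delta$ and $\per\Gamma$. Lemma~\ref{lem-almost} (2) gives an almost invertible functor $\per A\to\per B$. If $A$ and $B$ are self-injective, Lemma~\ref{lem-level} gives a stable equivalence of Morita type.
\end{proof}

\begin{remark}
The quotient functor $\per\Lambda\to\per B$ sends $\Phi X$ to $LX$. So the derived equivalence of Proposition~\ref{prop-tilt} induces the given functor $-\otimes_AM$ on singularity categories.
\end{remark}

\section{\large Applications}

Theorem A turns any invariance result for reductions into one for singular equivalences.

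\begin{corollary}
A property of Gorenstein algebras is invariant under singular equivalences of Morita type with level if and only if it is invariant under reductions.
\end{corollary}

For the Fg condition, this shows that Qin's theorem for recollements \cite[Theorem B]{Qin18} already implies Skarts{\ae}terhagen's theorem \cite{Ska16} for all singular equivalences of Morita type with level between Gorenstein algebras.

An {\it additive invariant} is a functor $E$ from dg categories to an additive category which inverts Morita equivalences and sends semi-orthogonal decompositions to direct sums. Examples are algebraic $K$-theory, Hochschild and cyclic homology, and their topological versions. Let $l(A)$ be the number of isomorphism classes of simple $A$-modules.

\begin{corollary}
Let $A$ and $B$ be Gorenstein algebras that are singularly equivalent of Morita type with level, or indecomposable non-simple algebras that are stably equivalent of Morita type. Then there are $r,s\geq0$ with $l(A)+r=l(B)+s$ such that
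$$E(A)\oplus E(k)^{r}\cong E(B)\oplus E(k)^{s}$$
for every additive invariant $E$.
\end{corollary}

\begin{proof}
The proofs of Theorems A and B give two semi-orthogonal decompositions of one category. One has a component $\per A$ and the other a component $\per B$. All remaining components have the form $\per\Sigma$ with $\gl\Sigma<\infty$. For these, $E(\Sigma)\cong E(k)^{l(\Sigma)}$ by \cite{TVdB15}. Taking $E=K_0$ gives the relation between $r$ and $s$.
\end{proof}

Let $C_A$ be the Cartan matrix of $A$. The Cartan determinant conjecture asserts that $\det C_\Sigma=1$ whenever $\gl\Sigma<\infty$. It was reduced to derived simple algebras in \cite{QH16}, and has been proved for representation-finite algebras \cite{Eno26}. It is equivalent to a statement about algebras of arbitrary global dimension.

\begin{corollary}
The Cartan determinant conjecture holds over $k$ if and only if Gorenstein $k$-algebras that are singularly equivalent of Morita type with level always have equal Cartan determinants. In that case, stable equivalences of Morita type between indecomposable non-simple algebras also preserve the Cartan determinant, including its sign.
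\end{corollary}

\begin{proof}
The number $\det C_A$ is the determinant of the Euler form on $K_0(\per A)$. It is therefore multiplicative in semi-orthogonal decompositions; compare \cite[Theorem I]{QH16}. If the conjecture holds, the decompositions used in the preceding proof give $\det C_A=\det C_B$.

Conversely, let $\gl\Sigma<\infty$. Then $\Sigma$ is Gorenstein, and the zero functor $\per\Sigma\to\per k$ is almost invertible. By Lemma~\ref{lem-level} and the assumed invariance, $\det C_\Sigma=\det C_k=1$.
\end{proof}

\begin{example}
Let $k$ have characteristic $p$, and let $G$ be a finite group with a nontrivial Sylow $p$-subgroup $P$ that meets its other conjugates trivially. The principal blocks of $kG$ and $kN_G(P)$ are stably equivalent of Morita type \cite{Bro94}. Brou\'e's conjecture predicts a derived equivalence between them when $P$ is abelian. Proposition~\ref{prop-tilt} gives, for every such $P$, an explicit derived equivalence after an algebra of finite global dimension is glued to each block.
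\end{example}

\end{document}
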